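\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf Lepton Flavour Asymmetries and the Phases\\ of the MSSM at High Temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf ABSTRACT}
\vskip 0.4cm

A lepton density above $0.72\,T^3$, stored in one generation, has been found to break the electroweak symmetry of the minimal supersymmetric standard model (MSSM) completely. We determine the electroweak symmetry of the global minimum of the leading order potential for three arbitrary flavour densities, with or without sphalerons. With sphalerons in equilibrium and $B-L=0$, monopoles are confined if and only if one of the densities exceeds $3g'T^3/(2\sqrt2)\approx0.38\,T^3$ in magnitude.

\section{Introduction}

The lepton asymmetry of the universe is still poorly measured. Nucleosynthesis and the microwave background bound its ratio to the entropy only by \cite{defs}
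\begin{equation}
|L|/S\lesssim 0.03\;,
\end{equation}
and the limits on the separate flavours are under active revision \cite{tran,fp,ov}. A charge of this size can keep a symmetry broken at high temperature \cite{linde,hw}, also in supersymmetry \cite{rs}. If no U(1) containing hypercharge survives, flux tubes join monopoles to antimonopoles and make them annihilate, as proposed by Langacker and Pi \cite{lp}.

In the standard model this requires an extra charged scalar \cite{brs}. Bajc and Senjanovi\'c \cite{bs} observed that the MSSM already has one. Putting the lepton number in one generation, they found that a right-handed slepton condenses at $n_L=0.43\,T^3$ and a left-handed one at $0.72\,T^3$. They took the second value as the critical one, in order to suppress sphalerons \cite{ls}. As far as we know, theirs is still the most complete analysis for the MSSM. Other work has treated late entropy release \cite{md} and the standard model Higgs condensate \cite{bp,gao}, which leaves the photon massless.

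The calculation of \cite{bs} follows one branch of solutions up to the point where the doublet appears. It does not decide whether this branch is the global minimum, or whether electromagnetism stays broken at higher density. Moreover, the doublet vev vanishes all along that branch, so sphalerons are still active there.

We settle these questions, at the same order of approximation, for every flavour composition and every density. Sphalerons conserve the three charges $L_i-B/3$, and if these add up to zero very little baryon number is left behind \cite{krs,mmr,msy}. We show that such charges confine the monopoles from $0.38\,T^3$ on. Neither a net $B-L$ nor the breaking of SU(2)$_L$ is needed.

\section{MSSM at large $L_i$ and large $T$}

We set $T=1$, normalize hypercharge by $Q=T_3+Y$, and make the following assumptions.

a) As in \cite{bs}, we consider homogeneous scalar backgrounds and keep the terms of order $g^2T^4$, counting chemical potentials as $gT$ and vevs as $T$. Lepton flavour is conserved. The Yukawa couplings, the gaugino masses and the $\mu$ term are in chemical equilibrium. Among these, only the top Yukawa coupling $y_t$ is kept in the potential, and soft masses are dropped.

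b) We treat two cases together. For $\sigma=0$ there are no sphalerons, $B=0$, and $n_i$ is the density of $L_i$. This is the setting of \cite{bs}. For $\sigma=1$ sphalerons are in equilibrium and $n_i$ is the density of $L_i-B/3$. We write $n=n_1+n_2+n_3$.

c) With $G=(g^2+g'^2)/4$, the couplings satisfy
\begin{equation}\label{coup}
g^2\ge\tfrac52g'^2\;,\qquad g_s^2\ge5G\;,\qquad y_t^2>\tfrac83G\;.
\end{equation}
Numbers are quoted for $g'=0.36$, $g=0.65$, the values of \cite{bs}. It is then enough that $g_s\ge0.84$ and $y_t\ge0.61$.

The chemical potentials and the thermal masses \cite{bs,ce} are listed in Table~\ref{t1}. Sphalerons impose $9q+\sum_i\ell_i=0$, while for $\sigma=0$ the variable $q$ is free. Numerically $m_e=0.255$ and $m_L=0.418$, and (\ref{coup}) implies $m_e<0.69\,m_L$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
field & $Y$ & $\mu_k$ & $m_k^2$\\ \hline
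$\tilde e^c_i$ & $1$ & $-e_i\equiv h-\ell_i$ & $m_e^2=g'^2/2$\\
$\tilde L_i$ & $-1/2$ & $\ell_i\pm w$ & $m_L^2=(3g^2+g'^2)/8$\\
$H_d$ & $-1/2$ & $-h\pm w$ & $m_L^2$\\
$H_u$ & $1/2$ & $h\pm w$ & $m_L^2+3y_t^2/4$\\
$\tilde Q$ & $1/6$ & $q\pm w$ & $2g_s^2/3+3g^2/8+g'^2/72$\\
$\tilde u^c$ & $-2/3$ & $-q-h$ & $2g_s^2/3+2g'^2/9$\\
$\tilde d^c$ & $1/3$ & $-q+h$ & $2g_s^2/3+g'^2/18$\\ \hline
\end{tabular}
\caption{\label{t1} Chemical potentials and thermal masses. The SU(2) potential is $2wT_3$, and the colour potential is not displayed. The stop masses have further positive terms, which only strengthen our bounds.}
\end{table}

The rules of \cite{hw,bajc}, with the non-abelian potentials included, give
\begin{align}
V(\phi)&=\max_\mu\Omega(\phi,\mu)\;,\label{V}\\
\Omega&=\frac{D_1^2}{2g'^2}+\frac{2D_2^2}{g^2}+U+\sum_km_k^2|\phi_k|^2-|\hat\mu\phi|^2-P+\sum_i(\ell_i+h)n_i\;,\nonumber\\
P&=\sum_i\left(\tfrac12\ell_i^2+\tfrac14e_i^2\right)+\tfrac{11}2h^2+9q^2+9w^2+P_{\rm colour}\;.\nonumber
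\end{align}
Here $\hat\mu$ is the matrix of chemical potentials, and
\[
D_1=g'^2\sum_kY_k|\phi_k|^2\;,\qquad D_2=\tfrac12g^2\sum_kT_{3k}|\phi_k|^2\;.
\]
The term $U\ge0$ collects the other D-terms and the top F-terms. Each chiral superfield component contributes $\mu_k^2/4$ to $P$, the charged vector multiplet adds $2w^2$, and $P_{\rm colour}$ is a positive quadratic form in the colour potentials alone. Thus the maximum in (\ref{V}) is unique. Since $V\ge\Omega(\phi,0)\ge\sum m_k^2|\phi_k|^2$, a global minimum of $V$ exists.

For diagonal $\hat\mu$ define the effective masses
\begin{equation}
M_k^2=m_k^2+Y_kD_1+2T_{3k}D_2-\mu_k^2\;.
\end{equation}
We denote the values of $M_k^2+\mu_k^2$ for the neutral and charged components of $\tilde L_i$ (or $H_d$) by $\alpha^2$ and $\beta^2$, and that for $\tilde e^c_i$ by $\gamma^2$. The D-terms cancel in their sum:
\begin{equation}\label{sum}
\alpha^2+\beta^2+\gamma^2=2m_L^2+m_e^2=3G\;.
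\end{equation}
The sneutrinos have chemical potentials $a_i=\ell_i+w$, and the neutral Higgses have $\pm c$ with $c=h-w$.

If the squarks and the charged components of the doublets vanish, the conditions $\partial\Omega/\partial\mu=0$ become
\begin{align}
n_i&=\ell_i+\tfrac12e_i+\tfrac{2\sigma}9\textstyle\sum_k\ell_k+C_i+N_i\;,\nonumber\\
n&=11h-\tfrac12E-C+N_H\;,\qquad 18w=N_H-N\;.\label{gauss}
\end{align}
The condensate charges are $C_i=2e_i|\tilde e^c_i|^2$, $N_i=2a_i|\tilde\nu_i|^2$ and $N_H=2c(|H_u|^2+|H_d|^2)$, and $E,C,N$ are the sums of $e_i,C_i,N_i$. Eliminating $n$ gives
\begin{equation}\label{h}
(8-2\sigma)h=(2+\tfrac23\sigma)E+2C+N-N_H\;.
\end{equation}

{\bf An example: two opposite flavours.}\hskip 1cm
Take $n_2=-n_1<0$ and $n_3=0$, and try $|\tilde e_1^c|^2=|\tilde e_2^c|^2=x$ with all other vevs zero. For either $\sigma$, (\ref{gauss}) is solved by $h=w=e_3=0$, $e_2=-e_1$ and $n_1=e_1(\frac32+2x)$. A condensate requires $e_1^2=\gamma^2=m_e^2+2g'^2x$, so that
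\begin{equation}
n_1=\gamma+\gamma^3/g'^2\;.
\end{equation}
It first appears at $n_1=\frac32m_e\approx0.38$. By (\ref{sum}) the doublets $\tilde L_{1,2}$ have $M^2=\frac32(G-\gamma^2)$, and they become unstable at
\begin{equation}\label{ex}
n_1=\sqrt G\,(1+G/g'^2)\approx0.77\;.
\end{equation}
So far these are only local statements. We now show that they are the true phase boundaries.

{\bf Three arbitrary flavours.}\hskip 1cm
Two kinds of solution will matter. In the {\it singlet solution} only the $\tilde e^c_i$ may have vevs. Put $b=h+\frac{2\sigma}9(E+3h)$. For each flavour,
\begin{equation}\label{sing}
\begin{array}{lll}
e_i=\frac23(n_i-b)\;,&\tilde e^c_i=0&\mbox{if }|n_i-b|\le\frac32\gamma\;,\\[4pt]
e_i=\gamma\,{\rm sign}(n_i-b)\;,&|\tilde e^c_i|^2=\dfrac{|n_i-b|}{2\gamma}-\dfrac34&\mbox{otherwise}\;,
\end{array}
\end{equation}
with $\gamma^2=m_e^2+g'^2\sum|\tilde e^c_i|^2$ and $h$ given by (\ref{h}). We will see that this system has exactly one solution. We call it admissible if
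\begin{equation}\label{admS}
\ell_i^2\le\tfrac12(3G-\gamma^2)\qquad(i=1,2,3)\;.
\end{equation}

In a {\it sneutrino solution} the only vev is $|\tilde\nu_j|^2=x>0$, for one flavour $j$. Then
\[
a_j^2=\alpha^2=m_L^2+Gx\;,\quad\beta^2=m_L^2-\tfrac14(g^2-g'^2)x\;,\quad\gamma^2=m_e^2(1-x)\;.
\]
Solving the linear equations (\ref{gauss}) with $N=2a_jx$ gives $w=-N/18$ and
\begin{gather}
h=\eta n-\eta'N\;,\qquad e_i=\tfrac23\left(n_i-\kappa n+\kappa'N-\delta_{ij}N\right)\;,\label{snu}\\
a_j(1+\xi x)=\tfrac23(n_j-\kappa n)+\eta n\;.\label{x}
\end{gather}
The constants are
\[
(\kappa,\eta,\kappa',\eta',\xi)=\begin{cases}
(\frac19,\frac19,\frac1{36},\frac1{36},\frac{79}{54})&\sigma=0\;,\\[3pt]
(\frac{52}{237},\frac8{79},\frac{59}{474},\frac3{158},\frac{104}{79})&\sigma=1\;.\end{cases}
\]
For each $j$, (\ref{x}) has at most one root $x>0$. We call the solution admissible if
\begin{equation}\label{admN}
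e_i^2\le\gamma^2\ \ (\mbox{all }i)\;,\qquad(\ell_i-w)^2\le\beta^2\ \ (i\ne j)\;,\qquad(h+w)^2\le\beta^2\;.
\end{equation}

Our main result is the following.

\medskip\noindent{\bf Theorem.} {\it Assume (\ref{coup}), and let $n_1,n_2,n_3$ be arbitrary. An admissible solution of either kind is a global minimum of $V$. If its inequalities are strict, it is the only one up to symmetries. If there is no admissible solution, every global minimum breaks SU(2)$_L\times$U(1)$_Y$ completely, meaning that all unbroken gauge generators lie in SU(3)$_c$.}
\medskip

To prove it, we distinguish two types of minima. In type A no colourless doublet has a vev. In type B some colourless doublet has a vev and some generator outside SU(3)$_c$ is unbroken. Any other minimum breaks the electroweak group completely. We first show that minima of types A and B are admissible solutions, and then prove the converse.

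In type A we rotate the SU(2) potential along $T_3$. In type B the unbroken generator annihilates a doublet, so in a suitable gauge it is $Q$ plus a colour generator. All colourless vevs are then electrically neutral. The maximizing $\mu$ is unique and hence invariant under this generator, so the SU(2) potential is again along $T_3$.

At such a minimum $M^2\ge0$ for the $\tilde e_i^c$ and for the neutral components of $\tilde L_i$ and $H_d$, with equality when the field has a vev. The inequality also holds for the charged component of any of these doublets that vanishes.

{\bf The squarks.}\hskip 1cm
Let $\mu$ be the chemical potentials at the minimum. Shift them by colour generators, by baryon number if $\sigma=0$, and by electric charge in type B. Let $\mu'$ be the shifted value that minimizes $P$. It has no colour part, and it has $q=0$ if $\sigma=0$.

These shifts change neither the source term in $\Omega$ nor the colourless part of $|\hat\mu\phi|^2$. Writing $\phi_s$ for the squark vevs, the maximality of $\mu$ gives
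\[
P(\mu)+|\hat\mu\phi_s|^2\le P(\mu')+|\hat\mu'\phi_s|^2\;,
\]
and therefore $|\hat\mu\phi_s|^2\le|\hat\mu'\phi_s|^2$. Now rescale $\phi_s\to\lambda\phi_s$. In both types $U$ is a sum of non-negative terms homogeneous in $\lambda$, so
\begin{equation}\label{vir}
0=\frac{dV}{d\lambda^2}\Big|_{\lambda=1}\ge\sum_{\rm squarks}M_k^2(\mu')\,|\phi_k|^2\;.
\end{equation}
It suffices to show that these masses are positive. From $D_1=\gamma^2-m_e^2$, $\gamma^2\ge0$ and (\ref{coup}), which gives $g'^2\le8G/7$, we have
\begin{gather}
M^2_{\tilde Q}>4.3\,G-|D_2|-\mu_{Q}'^2\;,\qquad M^2_{\tilde u^c}>3.3\,G-\tfrac23\gamma^2-\mu_{u^c}'^2\;,\nonumber\\
M^2_{\tilde d^c}>3.2\,G-\mu_{d^c}'^2\;.\label{sq}
\end{gather}

In type A put $R^2=(\alpha^2+\beta^2)/2$. Stability of both components of $\tilde L_i$ and $H_d$ gives $|\ell_i|,|h|,|w|\le R$ and $|D_2|\le R^2$. Hence every squark has $|\mu'|\le4R/3$. Since $2R^2+\gamma^2=3G$, the amounts subtracted in (\ref{sq}) are at most $25G/6$, $8G/3$ and $8G/3$, and the masses are positive.

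In type B we have $|a_i|,|c|\le\alpha$ and $|e_i|\le\gamma$, but one more inequality is needed. Give the charged components of the three $\tilde L_i$ small values $\epsilon_i$ subject to
\begin{equation}\label{eps}
\sum_i\tilde\nu_i^*\epsilon_i=\sum_i\ell_i\tilde\nu_i^*\epsilon_i=0\;.
\end{equation}
Neither the D-terms nor the charge densities change at first order, so at second order
\begin{equation}\label{dV}
\delta V=\sum_i\left[\beta^2-(\ell_i-w)^2\right]|\epsilon_i|^2\;.
\end{equation}
Two conditions on three variables have a nonzero solution, so at least one bracket is non-negative. As $\ell_i-w=e_i+c$, it follows that $\beta^2\ge0$ and
\begin{equation}\label{t}
|c|\le t\equiv\min(\alpha,\beta+\gamma)\;,\qquad\alpha^2+\tfrac12t^2\le3G\;.
\end{equation}

The shifts leave $a_i$ and $c$ fixed. Minimizing $P$ along $Q$ imposes $11h+18w+6q=\sum\ell_i+E$ on $\mu'$. With $A=\sum a_i$ this yields
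\[
(\mu'_{u_L},\mu'_{d_L})=\begin{cases}
\left(\frac{A-7c}{19},\ \frac{7c-A}{19}\right)&\sigma=0\;,\\[3pt]
\left(-\frac{A+21c}{45},\ \frac{21c-14A}{90}\right)&\sigma=1\;,\end{cases}
\]
while $\mu'_{u^c}=-\mu'_{u_L}-c$ and $\mu'_{d^c}=c-\mu'_{d_L}$. All of these are at most $0.8\alpha$ in modulus, except $\mu'_{d^c}$ for $\sigma=1$. For that one, (\ref{t}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{dc}
|\mu'_{d^c}|\le\frac{42\alpha+69t}{90}\le\frac{37}{90}(2\alpha+t)\le\frac{37}{90}\sqrt{18G}<\sqrt{3.1\,G}\;.
\end{equation}
Using (\ref{sum}) and $|D_2|=|\alpha^2-\beta^2|/2\le3G/2$, the masses (\ref{sq}) are again positive. By (\ref{vir}) the squarks vanish in both types.

A minimum of type A therefore satisfies (\ref{sing}), and stability of $\tilde L_i$ is (\ref{admS}). It is an admissible singlet solution.

{\bf The Higgses and the sneutrinos.}\hskip 1cm
For type B put $z=\sum|\tilde\nu_i|^2+|H_d|^2-|H_u|^2$. Then $\alpha^2=m_L^2+Gz$ and $\gamma^2=m_e^2(1-z)$, so $z\le1$. By (\ref{coup}),
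\begin{equation}\label{hu}
M^2_{H_u^0}-M^2_{H_d^0}=\tfrac34y_t^2-2Gz>0\;.
\end{equation}
Thus $H_u=0$ and $z>0$. Every condensed field now has $|\mu_k|=\alpha$, so $|N-N_H|\le2\alpha z$. Equations (\ref{gauss}) and (\ref{h}) give
\[
c=\tfrac14E+\tfrac{13}{72}(N-N_H)\quad(\sigma=0)\;,\qquad c=\tfrac49E+\tfrac29(N-N_H)\quad(\sigma=1)\;.
\]
Since $\frac43m_e<\alpha$ and $\sqrt{1-z}\le1-z/2$, in both cases
\begin{equation}\label{hd}
|c|\le\tfrac43m_e\sqrt{1-z}+\tfrac49\alpha z<\alpha\;.
\end{equation}
Hence $H_d=0$ as well.

Because $|a_i-a_k|=|e_i-e_k|<2\alpha$, all condensed sneutrinos have the same $a_i$. By charge conjugation we may take it to be $+\alpha$. Then $w=-N/18<0$, and their charged partners have $\ell_i-w>\alpha>\beta$. If two sneutrinos had vevs, the conditions (\ref{eps}) would coincide on this pair, and (\ref{dV}) could be made negative. So exactly one condenses. Stability of the remaining fields gives (\ref{admN}), and the minimum is an admissible sneutrino solution.

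{\bf The global minimum.}\hskip 1cm
The converse uses the standard duality bound for a minimax problem. Let $(\phi_*,\mu_*)$ be a solution of either kind. Completing the squares in the D-terms gives, for every $\phi$,
\begin{align}
V(\phi)\ge\Omega(\phi,\mu_*)={}&V(\phi_*)+\sum_kM_{k*}^2|\phi_k|^2+U(\phi)\nonumber\\
&+\frac{(D_1-D_{1*})^2}{2g'^2}+\frac{2(D_2-D_{2*})^2}{g^2}\;.\label{bound}
\end{align}

First restrict $V$ to the fields $\tilde e^c_i$. Its minimum solves (\ref{sing}), and by (\ref{bound}) every solution of (\ref{sing}) is such a minimum. Equality in (\ref{bound}) forces two solutions to share $\mu$ and $D_1$, and therefore the $|\tilde e^c_i|$. So the singlet solution exists and is unique.

If it is admissible, all its $M_{k*}^2$ are non-negative. For the sleptons this is (\ref{sing}) and (\ref{admS}). If $h\ne0$, (\ref{h}) shows that some $e_i$ has the sign of $h$, so $|h|<|\ell_i|$. Together with $D_1\ge0$ this covers both Higgses. The type A estimate covers the squarks. By (\ref{bound}) the solution is a global minimum.

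For an admissible sneutrino solution, with $a_j=\alpha$, the charged component of $\tilde L_j$ has a negative $M^2_*$. However, $V$ is gauge invariant, and we may rotate this component of $\phi$ to zero before using (\ref{bound}). The other charged sleptons and $H_d^-$ are covered by (\ref{admN}), and $H_u^+$ is heavier than $H_d^-$. The other sneutrinos obey $-\alpha<\alpha-2\gamma\le a_i<\ell_i-w\le\beta<\alpha$. The neutral Higgses are covered by (\ref{hu}) and (\ref{hd}), and the squarks by the type B estimate. So this too is a global minimum.

If the admissibility inequalities are strict, equality in (\ref{bound}) leaves only the $\tilde e^c_i$ in the first case, and only $\tilde\nu_j$, with $D_2=D_{2*}$, in the second. The minimum is then unique up to symmetries, and the theorem is proved.

{\bf The critical densities.}\hskip 1cm
Admissibility bounds all vevs and chemical potentials. The electroweak group is therefore completely broken outside a bounded set of densities.

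Monopoles escape confinement only at $\phi=0$ or in a sneutrino solution, and the latter needs a large total charge. Indeed, for $a_j=\alpha$ we have $h=\alpha-e_j+N/18$, and (\ref{snu}) gives
\[
n\ge9(\alpha-\gamma)+\tfrac{53}{72}N\;,\qquad|n_i-n_k|\le3\gamma+N\;.
\]
Using $\gamma<0.69\alpha$ and $N\le2\alpha$, an admissible sneutrino solution requires
\begin{equation}\label{need}
|n|>9(m_L-m_e)\approx1.47\qquad\mbox{and}\qquad|n|>\max_{i,k}|n_i-n_k|\;.
\end{equation}
The chemical potentials at $\phi=0$ are (\ref{snu}) with $N=0$. For $|n|\le9(m_L-m_e)$, the conditions $|e_i|\le m_e$ already imply $|\ell_i|\le m_L$. In this range, and in particular for $B-L=0$, {\it monopoles are confined if and only if}
\begin{equation}\label{main}
\max_i|n_i-\kappa n|>\frac{3g'}{2\sqrt2}\,T^3\approx0.38\,T^3\;.
\end{equation}

Next take the charge in one generation, $(n,0,0)$ with $n>0$. The second condition in (\ref{need}) excludes the sneutrino solution at every density. In the singlet solution $0<b<n/2$. For by (\ref{sing}) and (\ref{h}), $b\le0$ would make $E$ and $h$ positive, and $b\ge n/2$ would make them negative, both contrary to the definition of $b$. So $\tilde e_1^c$ condenses first. While it is alone, with $r=\gamma^3/g'^2$,
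\begin{equation}
\begin{array}{lll}
h=\frac38r\;,&n=\frac12\gamma+\frac{19}8r&(\sigma=0)\;,\\[4pt]
h=\frac1{185}(\gamma+70r)\;,&n=\frac{251}{370}\gamma+\frac{92}{37}r&(\sigma=1)\;.
\end{array}
\end{equation}
The branch starts at $\gamma=m_e$. It is admissible up to the single root of $2(\gamma+h)^2+\gamma^2=3G$, which is $\gamma\approx0.311$ and $0.310$ respectively. Once the other singlets condense, $b\ge3\gamma/2$ implies $h\ge\gamma$. Then (\ref{admS}) would need $\gamma^2\le G/3$, which is below $m_e^2$ for our couplings. Hence the complete breaking persists at all higher densities.

Table~\ref{t2} collects the results. Its first column agrees with the numerical values $0.43$ and $0.72$ of \cite{bs}, within the rounding of the couplings.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
$(n_1,n_2,n_3)\propto$ & $(1,0,0)$ & $(1,0,0)$ & $(1,-1,0)$\\
 & $\sigma=0$ & $\sigma=1$ & $\sigma=0,1$\\ \hline
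monopoles confined & 0.43 & 0.49 & 0.38\\
complete breaking & 0.71 & 0.78 & 0.77\\ \hline
\end{tabular}
\caption{\label{t2} Critical values of $n_1/T^3$. Each property holds at all larger densities in the given direction.}
\end{table}

The top Yukawa coupling enters none of these numbers, yet the theorem fails without it. Let $y_t=0$ and $\sigma=0$. Take $|\tilde\nu_1|^2=|H_u^0|^2+z$, $a_1=\alpha$, $c=(m_L^2-Gz)^{1/2}$ and $e_2=e_3=-m_L/10$. As $z\to0^+$, (\ref{gauss}) gives $w\to-0.28\,m_L$, $e_1\to0.56\,m_L<m_e$ and $|H_u^0|^2\propto1/z$. All $M_k^2$ are non-negative apart from the one that can be rotated away. By (\ref{bound}) these are global minima with a massless photon and arbitrarily large $n_1$.

{\bf A slow electron Yukawa coupling.}\hskip 1cm
Above roughly $10^5$ GeV, depending on $\tan\beta$, the electron Yukawa coupling is out of equilibrium \cite{bos}. Consider the range where it is the only such coupling, with $\sigma=1$, $n=0$ and zero $e_1^c$ number. Then $e_1=0$ replaces $e_1=\ell_1-h$, and (\ref{gauss}) still holds.

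The type A estimate is unchanged. In type B we find
\[
\mu'_{u_L}=-\tfrac1{57}(3a_1+a_2+a_3+26c)\;,\quad\mu'_{d_L}=-\tfrac1{57}(8a_1+9a_2+9a_3-13c)\;,
\]
and again only $\mu'_{d^c}$ can exceed $0.8\alpha$. Applying the variation (\ref{eps}) to $\tilde L_2,\tilde L_3,H_d$ shows that either $|c|\le t$ or $|a_2|,|a_3|\le t$. In the first case $|\mu'_{d^c}|\le(26\alpha+44t)/57\le\frac{37}{90}(2\alpha+t)$, as in (\ref{dc}). In the second, $|\mu'_{d^c}|\le(52\alpha+18t)/57<\sqrt{3.1\,G}$. So the squarks vanish, and by (\ref{hu}) so does $H_u$.

Now (\ref{gauss}) gives $|c|\le\gamma/11+\alpha/9<\alpha$, so $H_d=0$ and $h=E/22$. Then $|a_{2,3}|\le12\gamma/11+\alpha/9<\alpha$, and only $\tilde\nu_1$ can condense. The remaining equations read
\begin{equation}
a_1=-\tfrac{153}{110}E-\tfrac{59}{90}N\;,\qquad n_1=-\tfrac{481}{330}E+\tfrac4{15}N\;.
\end{equation}
With $|E|\le2m_e\sqrt{1-z}$, the first gives $\alpha\le\frac{153}{110}|E|\le\frac{153}{55}m_e$. The second then restricts type B to $m_L<|n_1|<3m_e$. At $\phi=0$ we also have $|n_1|<3m_e$, and in both cases $|n_2-n_3|\le3m_e$.

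Thus monopoles are confined in this temperature range, in every flavour direction, once $\max|n_i|\ge3m_e\approx0.76$. For $n_1=0$ the threshold remains (\ref{main}).

\section{Discussion and outlook}

We have found the electroweak phases of the potential (\ref{V}) for all lepton flavour densities. The density needed to confine monopoles is about half the value adopted in \cite{bs}, mainly because SU(2)$_L$ need not be broken, and $B-L$ can be zero. The condensate lasts until the temperature approaches the slepton masses. For the efficiency of the annihilation we rely on \cite{lp}.

With an entropy density $s\approx100\,T^3$, the threshold (\ref{main}) is $|n_i|/s\approx4\times10^{-3}$. Whether nucleosynthesis allows this depends on the flavour direction. Along $n_e=0$ it exceeds the bound of \cite{tran}. However, Ref.~\cite{ov} adds a loop correction to neutrino refraction and finds $n_\mu=-n_\tau\approx-0.02\,s$ allowed for normal mass ordering, which is five times our threshold. Other favoured directions are given in \cite{fp}.

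The baryon number is a separate constraint. For $B-L=0$ and heavy superpartners, sphalerons leave $n_B\approx-(3\times10^{-6}n_\tau+10^{-8}n_\mu)$ \cite{msy}. For $n_\tau=0$ this has the observed order of magnitude at our densities, as in the proposal of \cite{mmr}, although nucleosynthesis is restrictive in that direction \cite{tran}. A tau asymmetry at threshold must be compensated, to about one percent, by a $B-L$ of order $10^{-8}S$.

Flavour asymmetries present while the electron Yukawa coupling is slow are also strongly bounded by the chiral plasma instability \cite{dkmsy}. That bound assumes a massless hypercharge field, and it is known that a condensate can remove such instabilities \cite{rub,gao,rot}. In the singlet phase the growth rate of a helical mode is proportional to
\[
k_5k-k^2-2g'^2\textstyle\sum_i|\tilde e_i^c|^2\;,
\]
where the chiral magnetic coefficient $k_5$ is of order $g'^2\mu$. The last term is of order $g^2T^2$, while $k_5^2$ is of order $g^6T^2$. So no mode grows, except in the immediate vicinity of the threshold. We have not analysed the higher temperatures at which further reactions decouple.

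Finally, the theorem is exact only for the leading order potential. Corrections of relative order $g$ will shift the boundaries. The expansion needs $g|\phi|\ll\pi T$, which holds on the boundaries but fails far out along flat directions, where Q-balls may compete with any homogeneous phase \cite{lsh}. This limitation is shared with \cite{bs}. We have also left open whether colour breaks deep inside the completely broken region, since the monopoles are confined there in either case.

\end{document}
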